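# Admissible affine vertex algebras and the heat equation: a short proof of Arakawa's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa classified the modules in category $\mathcal O$ over a simple affine vertex algebra of admissible level, proving a conjecture of Adamović and Milas. We give a short proof of the full theorem, uniform in the Lie algebra. The numerator of the character of a simple highest weight module gives a solution of the heat equation, which is nonnegative on a chamber of the integral root system. For a module over the simple vertex algebra, this solution has exponential decay rate at least that of the vacuum. Strict monotonicity of the first Dirichlet eigenvalue then forces the highest weight to be admissible.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra of rank $\ell$ with root system $\Delta$, and let $\hat{\mathfrak g}=\mathfrak g[t,t^{-1}]\oplus\mathbb CK$. The *integral root system* of a weight $\lambda$ is
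$$\hat\Delta(\lambda)=\{\beta\in\hat\Delta^{re}:\langle\lambda+\hat\rho,\beta^\vee\rangle\in\mathbb Z\}.$$
The weight $\lambda$ is *regular dominant* if $\langle\lambda+\hat\rho,\beta^\vee\rangle>0$ for all positive $\beta\in\hat\Delta(\lambda)$. It is *admissible* [KW] if in addition $\mathbb Q\hat\Delta(\lambda)=\mathbb Q\hat\Delta^{re}$.

Fix $k$ such that $k\Lambda_0$ is admissible. Let $V^k$ be the universal affine vertex algebra, $N$ its maximal proper ideal, and $L_k=V^k/N=L(k\Lambda_0)$. Let $Pr^k$ be the set of admissible weights $\lambda$ of level $k$ with $\hat\Delta(\lambda)\cong\hat\Delta(k\Lambda_0)$ as root systems. As in [A1], $\mathcal O_k$ is the category of level $k$ modules on which the Cartan subalgebra acts semisimply, $\hat{\mathfrak n}_+$ acts locally nilpotently, and the Sugawara operator $L_0$ acts locally finitely.

**Theorem** (Arakawa [A1]).

1. *For $\lambda$ of level $k$, the module $L(\lambda)$ is an $L_k$-module if and only if $\lambda\in Pr^k$.*
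2. *An object of $\mathcal O_k$ is an $L_k$-module if and only if it is a direct sum of modules $L(\lambda)$ with $\lambda\in Pr^k$.*

### Previous work

The case $\mathfrak{sl}_2$ is due to Adamović–Milas [AM], Dong–Li–Mason and Feigin–Malikov. Adamović, Perše and Axtell–Lee treated special levels in other types. These proofs use explicit singular vectors; see [A1] for references.

To my knowledge, Arakawa's is the only published proof for general $\mathfrak g$. It is the one presented in the notes [vE], and the extension to $\mathfrak{osp}(1|2\ell)$ in [GS] builds on the Lie algebra case.

Arakawa proves necessity in (1) by reducing to [AM] through semi-infinite cohomology. The reduction rests on the two-sided BGG resolution by Wakimoto modules [A2], which is constructed from Fiebig's equivalence of blocks by a method of Arkhipov. The argument also uses Kostant's cohomology theorem and the Kac–Wakimoto classification of admissible weights. Sufficiency is deduced from a theorem of Frenkel and Malikov [MF], using Zhu's algebra, spectral flow and an affine Duflo–Joseph lemma.

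### What is new

The proof below assumes none of the results just listed, including the case $\mathfrak{sl}_2$. It also needs neither the Kac–Wakimoto character formula nor generators of $N$.

The new idea is the proof of necessity. We attach to $L(\lambda)$ a solution $u_\lambda$ of the heat equation and argue in three steps.

- The function $u_\lambda$ is nonnegative on a chamber $C_\lambda$. This chamber contains a congruent copy of the simplex $A=C_{k\Lambda_0}$. If $\lambda\notin Pr^k$, then $u_\lambda$ is nonnegative on a domain strictly larger than that copy.
- The function $u_{k\Lambda_0}$ vanishes on $\partial A$. If $L(\lambda)$ is an $L_k$-module, a PBW argument bounds $u_\lambda$ by $u_{k\Lambda_0}$ times a power of the time.
- A positive solution on a strictly larger domain cannot decay that fast.

Several ingredients are known. The link between affine characters and heat kernels is classical; see [F, D]. The complex powers and the character identity in Lemma 2(c) come from the theory of Enright functors and twisted localization [KT, M, GS]. Moving a weight by nonintegral reflections is also Arakawa's strategy. Our proof of sufficiency rests on a bound for the weights of $\operatorname{End}T$, where $T$ is a finite-dimensional top space; a bound of this kind also appears in [KZ]. The deduction of (2) from (1) is standard. We prove each of these steps in the form needed.

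Our external inputs are the basic facts listed in §2, the maximum principle, and textbook properties of the first Dirichlet eigenfunction.

## 2. Preliminaries

### Modules

Normalize the invariant form so that long roots have $|\alpha|^2=2$, and use it to identify the Cartan subalgebra $\mathfrak h\subset\mathfrak g$ with $\mathfrak h^*$. We adjoin the usual derivation $D$, so that highest weight modules have finite-dimensional weight spaces. Adding a multiple of $\delta$ to $\lambda$ does not change $L(\lambda)$ as a $\hat{\mathfrak g}$-module.

Write $\bar\lambda=\lambda|_{\mathfrak h}$ and $w\cdot\lambda=w(\lambda+\hat\rho)-\hat\rho$. Let $\alpha_i,e_i,f_i,s_i$, for $0\le i\le\ell$, be the simple roots, Chevalley generators and simple reflections. The finite and affine Weyl groups are $W$ and $\hat W$.

Throughout, $\lambda$ has level $k$, and $\kappa=k+h^\vee$. Thus
$$\langle\lambda+\hat\rho,(\alpha+n\delta)^\vee\rangle=\langle\bar\lambda+\rho,\alpha^\vee\rangle+2n\kappa/|\alpha|^2.\tag{1}$$
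For $\lambda=k\Lambda_0$, the span condition in the definition of admissibility gives $\kappa\in\mathbb Q$. Regular dominance then gives $\kappa>0$. In particular $L_0$ is defined, and $\hat{\mathfrak g}$-submodules of highest weight modules are graded.

Put
$$R=\prod_{\gamma\in\hat\Delta_+}(1-e^{-\gamma})^{\operatorname{mult}\gamma},\qquad \chi_\lambda=e^{-\lambda}\operatorname{ch}L(\lambda),\qquad R\chi_\lambda=\sum_\gamma c_\gamma e^{-\gamma}.$$
Inequalities between formal series are coefficientwise. Comparison with the Verma module gives $0\le\chi_\lambda\le R^{-1}$. We use two classical facts.

**(C)** *Casimir identity* [K, Proposition 9.8]. If $c_\gamma\ne0$, then $2(\lambda+\hat\rho,\gamma)=(\gamma,\gamma)$.

**(KK)** *Linkage at noncritical level* [KK, Theorem 2]. Suppose $L(\mu)$ is a subquotient of a highest weight module of highest weight $\lambda$. Then $\mu$ is obtained from $\lambda$ by finitely many steps $\nu\mapsto s_\beta\cdot\nu$, where $\beta$ is a positive real root and $\langle\nu+\hat\rho,\beta^\vee\rangle\in\mathbb Z_{>0}$.

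The vertex algebra $V^k$ acts on every smooth module of level $k$ [FB]. Put $g(\zeta)=\sum_n(gt^n)\zeta^{-n-1}$ for $g\in\mathfrak g$. The modes of $b=(g_1t^{-n_1-1})\cdots(g_rt^{-n_r-1})\mathbf 1$ are defined by
$$\sum_n b_{(n)}\zeta^{-n-1}=\frac{1}{n_1!\cdots n_r!}\,{:}\,\partial^{n_1}g_1(\zeta)\cdots\partial^{n_r}g_r(\zeta)\,{:}\,.\tag{2}$$
In each monomial on the right, the factors from $\mathfrak g[t]$ stand to the right of the others. For all $b\in V^k$,
$$[gt^r,b_{(n)}]=\sum_{j\ge0}\binom rj\big((gt^j)b\big)_{(n+r-j)}.\tag{3}$$
A smooth module is an $L_k$-module when all modes of elements of $N$ act on it by zero.

### Alcoves

For the standard facts on affine reflection groups used here, see [H, Chapter 4].

Let $X=\mathbb R\Delta$. View an element $\gamma=\bar\gamma+n\delta$ of the affine root lattice as the function $\gamma(x)=(\bar\gamma,x)+n$ on $X$, with gradient $\bar\gamma$. The zero sets of the real roots cut $X$ into *alcoves*, which $\hat W$ permutes simply transitively. The positive roots are those that are positive on the open fundamental alcove $\mathfrak a$.

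For a weight $\xi$ of level $\kappa$, put $\pi(\xi)=\operatorname{Re}(\bar\xi)/\kappa\in X$. Then
$$\operatorname{Re}(\xi,\gamma)=\kappa\,\gamma(\pi(\xi)),\tag{4}$$
and $\pi$ is $\hat W$-equivariant. Define
$$y_\lambda=\pi(\lambda+\hat\rho),\qquad C_\lambda=\{x\in X:\beta(x)>0\text{ for all positive }\beta\in\hat\Delta(\lambda)\}.$$
We call the zero sets of the roots in $\hat\Delta(\lambda)$ the *integral hyperplanes* of $\lambda$. Then $C_\lambda$ is the chamber of these hyperplanes that contains $\mathfrak a$. By (4), $\lambda$ is regular dominant if and only if $y_\lambda\in C_\lambda$.

Let $q$ and $q_\alpha$ be the denominators of $\kappa$ and $2\kappa/|\alpha|^2$. The set $\Phi=\{\alpha/q_\alpha:\alpha\in\Delta\}$ equals $\Delta/q$ or $\Delta^\vee/q$, so it is an irreducible root system. By (1), the integral hyperplanes of $k\Lambda_0$ form its standard affine arrangement
$$\mathcal H:\qquad(\phi,x)=n\qquad(\phi\in\Phi,\ n\in\mathbb Z).$$
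Their reflections generate a group $W_k$, the semidirect product of $W$ and a lattice of translations. This group permutes the chambers of $\mathcal H$ simply transitively. One chamber is the open simplex
$$A=C_{k\Lambda_0}=\{x:0<(\phi,x)<1\text{ for all }\phi\in\Phi_+\}.$$

Let $\Delta_\lambda\subset\Delta$ be the set of gradients of the roots in $\hat\Delta(\lambda)$. Call $x_*\in X$ a *centre* for $\lambda$ if each $\alpha\in\Delta_\lambda$ is the gradient of an integral root vanishing at $x_*$.

**Lemma 1.** *A centre $x_*$ exists. The integral hyperplanes of $\lambda$ belong to $x_*+\mathcal H$, and exhaust it if $\Delta_\lambda=\Delta$. Moreover,*
$$\lambda\in Pr^k\iff\Delta_\lambda=\Delta\ \text{ and }\ y_\lambda\in C_\lambda.$$

*Proof.* The set $\hat\Delta(\lambda)$ is stable under its own reflections, so $\Delta_\lambda$ is a root system, possibly empty. Lift a base of $\Delta_\lambda$ to integral roots. Their gradients are linearly independent, so they have a common zero $x_*$. Their reflections fix $x_*$, and applying these reflections gives an integral lift vanishing at $x_*$ of every $\alpha\in\Delta_\lambda$. So $x_*$ is a centre.

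For any centre, (1) gives
$$\hat\Delta(\lambda)=\{x\mapsto(\alpha,x-x_*)+nq_\alpha\;:\;\alpha\in\Delta_\lambda,\ n\in\mathbb Z\}.$$
This proves the statement about hyperplanes. If $\Delta_\lambda=\Delta$, it also shows that translation by $x_*$ identifies $\hat\Delta(k\Lambda_0)$ with $\hat\Delta(\lambda)$, and that the span condition holds.

Conversely, two real roots have the same gradient exactly when both Cartan integers between them equal $2$. So the number of gradients is an isomorphism invariant, and $\hat\Delta(\lambda)\cong\hat\Delta(k\Lambda_0)$ implies $\Delta_\lambda=\Delta$. ∎

## 3. The numerator as a solution of the heat equation

For $\tau>0$ let $G_\tau(x)=\tau^{-\ell/2}e^{-|x|^2/4\tau}$. It satisfies the heat equation $\partial_\tau G=\nabla^2G$. In the numerator $e^{\hat\rho}R\operatorname{ch}L(\lambda)$, replace each $e^\xi$ by $G_\tau(x-\pi(\xi))$. This gives
$$u_\lambda(\tau,x)=\sum_\gamma c_\gamma\,G_\tau(x-y_\lambda+\bar\gamma/\kappa).$$

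If $c_\gamma\neq0$, then (C) and (4) give $|\bar\gamma|^2=2\kappa\gamma(y_\lambda)$. Hence
$$|x-y_\lambda+\bar\gamma/\kappa|^2=|x-y_\lambda|^2+2\gamma(x)/\kappa.$$
Evaluate formal series at $(\tau,x)$ by the rule $e^{-\gamma}\mapsto e^{-\gamma(x)/(2\kappa\tau)}$. Then, term by term,
$$u_\lambda(\tau,x)=G_\tau(x-y_\lambda)\,(R\chi_\lambda)(\tau,x).\tag{5}$$

For $x_0\in\mathfrak a$ and every $\tau>0$, the series $R$ and $R^{-1}$ converge absolutely at $(\tau,x_0)$ to positive numbers. So does $\chi_\lambda$. Thus the Gaussian series defining $u_\lambda$ converges absolutely at $x_0$ for every $\tau>0$. The inequality
$$|x-y|^2\ge\tfrac12|x_0-y|^2-|x-x_0|^2$$
now shows that it converges locally uniformly on $(0,\infty)\times X$. The same holds for its derivatives, since polynomial factors are absorbed by increasing $\tau$.

Therefore **$u_\lambda$ is a smooth solution of the heat equation on $(0,\infty)\times X$, and it is positive on $\mathfrak a$.** Here and below, statements about the sign of a solution refer to all $\tau>0$.

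**Lemma 2.** *Fix $i$ and put $a=\langle\lambda+\hat\rho,\alpha_i^\vee\rangle$.*

- **(a)** *If $a\in\mathbb Z_{>0}$, then $u_\lambda$ vanishes on the hyperplane $\alpha_i=0$.*
- **(b)** *If $a\notin\mathbb Z_{>0}$, then $u_\lambda>0$ on $s_i\mathfrak a$.*
- **(c)** *If $a\notin\mathbb Z$, then $u_{s_i\cdot\lambda}(\tau,s_ix)=u_\lambda(\tau,x)$. Moreover, $L(s_i\cdot\lambda)$ is an $L_k$-module if and only if $L(\lambda)$ is.*

*Proof.* Let $M=L(\lambda)$, with highest weight vector $v$. Put $f=f_i$ and write $R=(1-e^{-\alpha_i})R_i$. The reflection $s_i$ permutes the positive roots other than $\alpha_i$. So $R_i$ is $s_i$-invariant and $e^{\hat\rho}R$ is anti-invariant.

(a) The module $M$ is integrable for the $i$-th copy of $\mathfrak{sl}_2$, so $\operatorname{ch}M$ is $s_i$-invariant. Hence $u_\lambda$ is odd under $s_i$.

(b) The vectors killed by a power of $f$ form a submodule, because $\operatorname{ad}f$ is locally nilpotent. This submodule does not contain $v$, since $e_i^nf^nv=n!\,(a-1)\cdots(a-n)v\ne0$. So $f$ is injective on $M$. Comparison with the Verma module gives
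$$1\ \le\ \psi:=(1-e^{-\alpha_i})\chi_\lambda=e^{-\lambda}\operatorname{ch}(M/fM)\ \le\ R_i^{-1}.$$
All positive roots except $\alpha_i$ are positive on $s_i\mathfrak a$. So $R_i$ and $\psi$ converge absolutely there to positive numbers. Since $R\chi_\lambda=R_i\psi$, the claim follows from (5).

(c) *Complex powers of $f$.* For $p$ in the enveloping algebra, $m\in M$ and $z\in\mathbb Z_{\ge0}$, we have
$$p\,f^zm=\sum_{j\ge0}\binom zj f^{z-j}\big((-\operatorname{ad}f)^jp\big)m.\tag{6}$$
The number of nonzero terms is bounded independently of $z$.

Let $M_f=\mathbb C[f^{\pm1}]\otimes_{\mathbb C[f]}M$, which contains $M$. Let $\widetilde M$ be a copy of $M_f$ in which $f^n\otimes m$ is written $f^{a+n}m$. Formula (6), with $z\in a+\mathbb Z$, makes $\widetilde M$ a module of level $k$. Indeed, once the factor $f^z$ is removed, the identities to be checked are polynomial identities in $z$ with values in $M_f$, and they hold for all large integers $z$.

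For any module $P$, write $P^+=\ker e_i$. If $m\in M^+$ has weight $\mu$, then $f^zm$ has weight $\mu-z\alpha_i$, and (6) gives
$$e_if^zm=z\big(\langle\mu+\hat\rho,\alpha_i^\vee\rangle-z\big)f^{z-1}m.\tag{7}$$
The $e_j$ with $j\ne i$ commute with $f$. So $f^av$ is a nonzero singular vector of weight $s_i\cdot\lambda$. It generates a submodule $M'\subset\widetilde M$ with simple quotient $L'=L(s_i\cdot\lambda)$.

*Characters.* A weight $\mathfrak{sl}_2$-module with no integral weights, on which the raising operator is locally nilpotent, is a direct sum of simple Verma modules. Thus $P=\mathbb C[f]\otimes P^+$ for $P=M,M',L'$. In particular $(M')^+$ surjects onto $(L')^+$, and
$$\widetilde M=\bigoplus_{z\in a+\mathbb Z}f^zM^+.$$
By (7), $\dim\widetilde M^+_{s_i\cdot\mu}=\dim M^+_\mu$ for all $\mu$. Hence $\dim(L')^+_{s_i\cdot\mu}\le\dim M^+_\mu$. Exchanging $\lambda$ and $s_i\cdot\lambda$ shows that equality holds.

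It follows that $s_i$ exchanges the numerators $R_ie^{\hat\rho}\operatorname{ch}M^+$ and $R_ie^{\hat\rho}\operatorname{ch}(L')^+$ of $M$ and $L'$. This is the identity for $u$.

*The action of $N$.* Suppose $M$ is an $L_k$-module, and fix $b\in N$ and $n\in\mathbb Z$. In the expression (2) for $b_{(n)}$, only finitely many monomials have no factor in $t^4\mathfrak g[t]$. Let $p\in U(\hat{\mathfrak g})$ be their sum. Since $t^4\mathfrak g[t]$ is an ideal of $\mathfrak g[t]$, the operators $b_{(n)}$ and $p$ agree on every vector killed by $t^4\mathfrak g[t]$.

Each $f^zv$ is such a vector, by (6) and the fact that $(\operatorname{ad}f)^4=0$ on $\hat{\mathfrak g}$. Hence $pf^zv=0$ for all $z\in\mathbb Z_{\ge0}$. By polynomiality in (6), $b_{(n)}f^av=pf^av=0$.

By (3), the vectors killed by all modes of $N$ form a submodule. So $M'$ and $L'$ are $L_k$-modules. The converse follows by symmetry. ∎

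We now apply Lemma 2 throughout $C_\lambda$. Suppose $w\in\hat W$ and $w^{-1}\mathfrak a\subset C_\lambda$. A generic segment from $\mathfrak a$ to $w^{-1}\mathfrak a$ stays in the convex set $C_\lambda$. It passes through alcoves $w_j^{-1}\mathfrak a$, where $w_0=1$ and $w_{j+1}=s_{i_j}w_j$. The hyperplanes it crosses are not integral, which means that $\langle w_j(\lambda+\hat\rho),\alpha_{i_j}^\vee\rangle\notin\mathbb Z$. Repeated use of Lemma 2(c) gives
$$\begin{gathered}u_{w\cdot\lambda}(\tau,wx)=u_\lambda(\tau,x),\\ L(w\cdot\lambda)\text{ is an }L_k\text{-module}\iff L(\lambda)\text{ is an }L_k\text{-module}.\end{gathered}\tag{8}$$

**Lemma 3.** *We have $u_\lambda\ge0$ on $C_\lambda$. Let $\beta\in\hat\Delta(\lambda)$ be a positive root defining a wall of $C_\lambda$.*

- **(a)** *If $\beta(y_\lambda)>0$, then $u_\lambda$ vanishes on this wall.*
- **(b)** *If $\beta(y_\lambda)\le0$, then $u_\lambda\ge0$ on a connected open set strictly containing $C_\lambda$.*

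*Proof.* By (8), $u_\lambda$ is positive on each alcove in $C_\lambda$. By continuity it is nonnegative on $C_\lambda$.

Choose an alcove $w^{-1}\mathfrak a\subset C_\lambda$ with a facet on the given wall. Then $w\beta=\alpha_i$ for some $i$, and the integer $\langle w(\lambda+\hat\rho),\alpha_i^\vee\rangle$ has the sign of $\beta(y_\lambda)$. Apply Lemma 2(a) or 2(b) to $w\cdot\lambda$, and use (8). In the first case $u_\lambda$ vanishes on the wall. In the second it is positive on the adjacent alcove across the wall, and we adjoin this alcove and the common open facet to $C_\lambda$. ∎

## 4. Necessity

The hypothesis that $L(\lambda)$ is an $L_k$-module is used only through the following inequality.

**Lemma 4.** *If $L(\lambda)$ is an $L_k$-module, then*
$$\chi_\lambda\le\chi_{k\Lambda_0}\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})^{-1}.$$

*Proof.* Let $T$ be the $\mathfrak g$-submodule generated by the highest weight vector. It is stable under $\mathfrak g[t]$. Let $F_r$ be the span of the vectors obtained from $T$ by applying at most $r$ elements of $t^{-1}\mathfrak g[t^{-1}]$. These spaces exhaust $L(\lambda)$.

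Take $b$ as in (2) and $m\in T$. The only monomial of $b_{(-1)}$ with no factor in $\mathfrak g[t]$ is the monomial defining $b$. The others send $T$ into $F_{r-1}$. So
$$b_{(-1)}m\equiv(g_1t^{-n_1-1})\cdots(g_rt^{-n_r-1})m\pmod{F_{r-1}}.$$
By induction on $r$, the map $V^k\otimes T\to L(\lambda)$ given by $b\otimes m\mapsto b_{(-1)}m$ is surjective. It respects weights up to the shift $k\Lambda_0$, and by hypothesis it factors through $L_k\otimes T$. Finally, $T$ is a quotient of a Verma module for $\mathfrak g$. ∎

For a nonempty open set $\Omega\subset X$, let
$$\sigma(\Omega)=\inf_{0\ne\varphi\in C_c^\infty(\Omega)}\frac{\int|\nabla\varphi|^2}{\int\varphi^2}$$
be the bottom of its Dirichlet spectrum.

The next lemma is standard analysis. Its proof uses the weak and strong maximum principles for the heat equation [E, §2.3.3]. It also uses the first eigenfunction of a bounded connected domain with smooth boundary [E, §6.5.1]. This function satisfies $-\nabla^2\varphi=\sigma\varphi$, is smooth up to the boundary, vanishes there, and is positive inside.

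**Lemma 5.** *Let $u$ be a smooth solution of the heat equation on $(0,\infty)\times X$. Let $S$ be an open simplex and $\Omega$ a connected open set.*

- **(a)** *If $u$ vanishes on $\partial S$, then $\|u(\tau,\cdot)\|_{L^2(S)}=O(e^{-\sigma(S)\tau})$ as $\tau\to\infty$.*
- **(b)** *Suppose $u\ge0$ on $\Omega$ and $u>0$ on a closed ball $B\subset\Omega$. For every $\sigma'>\sigma(\Omega)$ there is $c>0$ with $\|u(\tau,\cdot)\|_{L^2(B)}\ge ce^{-\sigma'\tau}$ for $\tau\ge1$.*
- **(c)** *If $S\subsetneq\Omega$, then $\sigma(\Omega)<\sigma(S)$.*

*Proof.* (a) We have $u(\tau,\cdot)\in H_0^1(S)$, so
$$\frac d{d\tau}\int_Su^2=-2\int_S|\nabla u|^2\le-2\sigma(S)\int_Su^2.$$

(b) The strong maximum principle gives $u>0$ on $\Omega$. Choose a bounded connected domain $\Omega'$ with smooth boundary such that $B\subset\Omega'$, $\overline{\Omega'}\subset\Omega$ and $\sigma(\Omega')<\sigma'$. Scale its first eigenfunction $\varphi$ so that $\varphi\le u(1,\cdot)$. The weak maximum principle gives $u(\tau,\cdot)\ge e^{-\sigma(\Omega')(\tau-1)}\varphi$ on $\Omega'$ for $\tau\ge1$.

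(c) Clearly $\sigma(\Omega)\le\sigma(S)$. By Rellich compactness, $\sigma(S)$ is attained by some nonzero $\varphi\in H_0^1(S)$. If equality held, the extension of $\varphi$ by zero would be a minimizer for $\Omega$. It would then solve $-\nabla^2\varphi=\sigma(\Omega)\varphi$ on $\Omega$, and so be real analytic there. But it vanishes on the nonempty open set $\Omega\setminus\overline S$, a contradiction. ∎

**Proof of necessity in part (1).** Let $L(\lambda)$ be an $L_k$-module, and fix a closed ball $B\subset\mathfrak a$. For $x\in B$ and $\tau\ge1$, the ratio $G_\tau(x-y_\lambda)/G_\tau(x-y_{k\Lambda_0})$ is bounded. Each factor $(1-e^{-\alpha(x)/(2\kappa\tau)})^{-1}$ with $\alpha\in\Delta_+$ is $O(\tau)$. So (5) and Lemma 4 give
$$0<u_\lambda\le\text{const}\cdot\tau^{|\Delta_+|}\,u_{k\Lambda_0}\qquad\text{on }[1,\infty)\times B.$$

Since $k\Lambda_0$ is regular dominant, $u_{k\Lambda_0}$ vanishes on $\partial A$ by Lemma 3(a). Lemma 5(a) therefore gives
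$$\|u_\lambda(\tau,\cdot)\|_{L^2(B)}=O\big(\tau^{|\Delta_+|}e^{-\sigma(A)\tau}\big).$$

Let $\Omega\supset C_\lambda$ be any connected open set on which $u_\lambda\ge0$. By Lemma 3, $C_\lambda$ itself is such a set. The last estimate and Lemma 5(b) show that $\sigma(\Omega)\ge\sigma(A)$. On the other hand, Lemma 1 shows that $C_\lambda$ contains a chamber $A'$ of $x_*+\mathcal H$. This simplex is congruent to $A$, so Lemma 5(c) forces
$$A'=C_\lambda=\Omega.$$

The first equality says that all walls of $A'$ are integral. Since $A'$ is a translate of $wA$ for some $w\in W$, the roots normal to its walls include a base of $\Delta$. Hence $\Delta_\lambda=\Delta$.

The second equality holds for every choice of $\Omega$, so the case of Lemma 3(b) never occurs. Thus $y_\lambda$ lies strictly on the inner side of every wall of $C_\lambda$, that is, $y_\lambda\in C_\lambda$. By Lemma 1, $\lambda\in Pr^k$. ∎

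## 5. Sufficiency

Define a $W$-invariant norm on $X$ by $\|x\|=\max_{\phi\in\Phi}(\phi,x)$. It has two properties.

- **(N1)** It is additive on each closed Weyl chamber, since there it is the pairing with the highest root of $\Phi$.
- **(N2)** Every nonzero translation $\eta$ in $W_k$ has $\|\eta\|\ge2$. Indeed, up to walls, the open unit ball is the union of the chambers $wA$ with $w\in W$. By simple transitivity it is disjoint from its translate by $\eta$.

Let $\lambda\in Pr^k$.

**Step 1: moving a centre into $\overline{\mathfrak a}$.** The integral reflections preserve the set of centres, and they generate a group that is transitive on the integral chambers. So there is a centre $x_*$ in $\overline{C_\lambda}$. It lies in the closure of some alcove $w^{-1}\mathfrak a\subset C_\lambda$.

Replacing $\lambda$ by $w\cdot\lambda$ transforms $\hat\Delta(\lambda)$, $C_\lambda$, $y_\lambda$ and $x_*$ by $w$. By (8) we may therefore assume $x_*\in\overline{\mathfrak a}$. The hyperplanes $(\phi,x-x_*)=\pm1$ are integral and $y_\lambda\in C_\lambda$, so
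$$\|y_\lambda-x_*\|<1.$$

**Step 2: a finite-dimensional top space.** The roots vanishing at $x_*$ are the $\alpha-(\alpha,x_*)\delta$ with $\alpha\in\Delta$, and they are all integral. In particular $(\alpha,x_*)\in\mathbb Z$. Their root spaces generate a subalgebra $\mathfrak g_*$, which we identify with $\mathfrak g$ by $t\mapsto1$, $K\mapsto0$. The simple roots $\alpha_i$ vanishing at $x_*$ form a base for $\mathfrak g_*$.

Grade $M=L(\lambda)$ by giving $M_{\lambda-\gamma}$ the degree $\gamma(x_*)\ge0$. The degree zero part $T$ is the $\mathfrak g_*$-module generated by the highest weight vector. Its highest weight $\lambda_*=\bar\lambda-kx_*$ is dominant integral, because $\lambda$ is regular dominant. So $M$ is integrable over $\mathfrak g_*$, and $T$ is finite-dimensional.

The restriction of $\hat\rho$ is the Weyl vector $\rho_*=\rho-h^\vee x_*$ of this base, so $\rho_*\in W\rho$. By (N1),
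$$\|\lambda_*\|+\|\rho\|=\|\lambda_*+\rho_*\|=\kappa\|y_\lambda-x_*\|<\kappa.\tag{9}$$

**Step 3: $N$ acts by zero.** Let $J$ be the set of elements of $V^k$ all of whose modes vanish on $M$. It is a proper ideal, so $J\subset N$. Suppose $J\ne N$.

Let $d>0$ be the lowest conformal weight of $N/J$. Choose a simple $\mathfrak g$-submodule $E$ of this finite-dimensional graded piece, with highest weight $\mu$. Then $t\mathfrak g[t]E=0$. We bound $\|\mu\|$ from both sides.

The highest vector of $E$ is singular in $V^k/J$, of weight $k\Lambda_0+\mu-d\delta$. By (KK), this weight lies in $W_k\cdot k\Lambda_0$. Hence $\mu+\rho=w\rho+\kappa\eta$ for some $w\in W$ and some translation $\eta$ in $W_k$. Here $\eta\neq0$, because $d\ne0$. By (N2),
$$\|\mu\|\ge2\kappa-2\|\rho\|.\tag{10}$$

Let $\mathcal E\subset\operatorname{End}M$ be the span of the modes of elements of $E$. It is nonzero by the definition of $J$. For $b\in E$, formula (3) becomes
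$$[gt^r,b_{(n)}]=(gb)_{(n+r)}.$$
Thus $\mathcal EM$ is a nonzero submodule, and so equals $M$.

A vector $b\in E$ of weight $\nu\in\mathbb Z\Delta$ has exactly one mode of degree zero, namely $o(b)=b_{(d-1-(\nu,x_*))}$. The commutator formula shows that $o:E\to\operatorname{End}T$ is a homomorphism of modules over $\mathfrak g\cong\mathfrak g_*$.

To see that $o\ne0$, let $\mathfrak u$ be the sum of the root spaces $\hat{\mathfrak g}_\gamma$ with $\gamma(x_*)<0$. It raises degree, and $M=U(\mathfrak u)T$. Hence
$$M=\mathcal E\,U(\mathfrak u)T=U(\mathfrak u)\,\mathcal ET.$$
Taking degree zero parts gives $T=o(E)T$.

So $E$ embeds in $\operatorname{End}T$, and $\mu$ is a difference of two weights of $T$. These weights lie in the convex hull of $W\lambda_*$. By (9),
$$\|\mu\|\le2\|\lambda_*\|<2\kappa-2\|\rho\|.$$
This contradicts (10). Therefore $J=N$, and $L(\lambda)$ is an $L_k$-module. Part (1) is proved. ∎

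## 6. Complete reducibility

By part (1), a direct sum of modules $L(\lambda)$ with $\lambda\in Pr^k$ is an $L_k$-module. For the converse we use two consequences of (KK).

First, a highest weight module is simple if all its simple subquotients have regular dominant highest weights. Indeed, a nonempty chain in (KK) ends at a weight $\mu$ with $\langle\mu+\hat\rho,\beta^\vee\rangle\in\mathbb Z_{<0}$ for some positive $\beta$. By part (1), every highest weight $L_k$-module is therefore simple.

Second, an extension of weight modules
$$0\to L(\mu)\to Z\to L(\lambda)\to0$$
splits if $\lambda$ and $\mu$ are regular dominant. After passing to the contragredient if necessary, we may assume $\mu\not>\lambda$. A weight vector lifting the highest weight vector of $L(\lambda)$ is then singular. By the first observation it generates a simple submodule, which splits the extension.

Now let $M\in\mathcal O_k$ be an $L_k$-module. Let $D$ act as minus the semisimple part of $L_0$, so that $M$ is a weight module. Let $S$ be the sum of its simple highest weight submodules.

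Suppose $M\ne S$. Since $\hat{\mathfrak n}_+$ acts locally nilpotently, some weight vector $v\notin S$ is singular modulo $S$. The vectors $e_0v,\dots,e_\ell v$ lie in a finite sum $S_0\subset S$ of simple modules. The quotient $(U(\hat{\mathfrak g})v+S_0)/S_0$ is a highest weight $L_k$-module, so it is simple. By part (1) and the second observation, its extension by $S_0$ splits. Hence $v\in S$, a contradiction.

Thus $M=S$ is a direct sum of simple highest weight modules. Their highest weights lie in $Pr^k$ by part (1). This proves part (2). ∎
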